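\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\title{Rationality of N\'eron--Tate heights by averaging\\ over torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a geometrically integral normal projective curve over an arbitrary field $k$, and put $K=k(S)$. Consider an abelian variety $A$ over $K$ with a symmetric ample line bundle $L$. Yang \cite{Yang} proved that every closed subvariety of $A$ has rational N\'eron--Tate height. We give a more elementary proof, which expresses this height through averages of ordinary Weil heights over torsion points.

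A point $x\in\PP^N(\Kbar)$ extends to a morphism $S'\to\PP^N_k$, where $S'$ is the normalization of $S$ in a finite extension $K'$ of $K$. Its height $h(x)$ is the degree of the pull-back of $\OO(1)$, divided by $[K':K]$. A morphism $f:A\to\PP^N$ thus gives a \emph{Weil height} $h_f=h\circ f$. If $f^*\OO(1)\cong L$, the \emph{N\'eron--Tate height} of $x\in A(\Kbar)$ is
\[
\hat h_L(x)=\lim_{j\to\infty}4^{-j}h_f(2^jx).
\]
The rationality of this limit goes back to N\'eron \cite{Neron}; see also \cite[III.3.3]{MB}. The theorem to be proved is the corresponding statement in all dimensions.

\begin{thm}[Yang]\label{MT}
For every abelian variety $A$ over $K$, every symmetric ample line bundle $L$ on $A$ and every closed subvariety $Z\subset A$, one has $\hat h_L(Z)\in\QQ$.
\end{thm}

As explained in \cite{Yang}, two special cases follow from earlier explicit formulas: tautological cycles on jacobians, by de Jong \cite{dJ}, and symmetric theta divisors of principal polarizations, by de Jong and Shokrieh \cite{dJS22}.

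We recall the definition of $\hat h_L(Z)$. Choose an integral projective model $\mathcal A$ of $A$ over $S$ and a line bundle $\mathcal L$ on it extending $L$. If $Z$ has dimension $d$ and closure $\mathcal Z\subset\mathcal A$, then
\begin{equation}\label{Def}
h_{\mathcal L}(Z)=\frac{\mathcal L^{d+1}\cdot\mathcal Z}{(d+1)\deg_L(Z)},
\qquad
\hat h_L(Z)=\lim_{j\to\infty}4^{-j}h_{\mathcal L}([2^j]_*Z).
\end{equation}
The limit is the same for all models, and $\hat h_{L^{\otimes e}}=e\,\hat h_L$.

Yang argues by induction on $d$. The formula of Chambert-Loir and Thuillier reduces the problem to integrals of Green functions over the Berkovich spaces of $Z$. These are evaluated by means of a semistable alteration of $Z$, the piecewise linear structure of its skeleton, Gubler's description of canonical measures \cite{Gub10}, and a decomposition of the canonical metric. Our proof needs none of these tools, and involves no induction and no adelic line bundles. Its only input beyond elementary intersection theory and the basic theory of heights and abelian varieties is Raynaud's uniformization, which Yang also uses. The subvariety $Z$ is never studied analytically.

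Here is the argument. We may take $k$ algebraically closed, $Z$ geometrically integral, and $L=f^*\OO(1)$ for an embedding $f$. For any morphism $\Phi$ from an abelian variety to a projective space, let $m(\Phi)$ be the limit of the mean of $h_\Phi$ over the $n$-torsion points, with $n$ odd and invertible in $k$. This limit is rational, because it is computed by Riemann sums of rational piecewise affine functions. The same computation shows that the mean of $h_f(x+a)$ over $a\in A[n]$ tends to $\hat h_L(x)+m(f)$ uniformly in $x$. Hence $\hat h_L(Z)$ can be recovered from the intersection numbers of torsion translates of a single model. Each such intersection number is the Weil height of a Chow form, and we obtain
\begin{equation}\label{Formula}
\hat h_L(Z)=\frac{m(\Phi_Z)}{(d+1)\deg_L(Z)}-m(f).
\end{equation}
Here $\Phi_Z$ is the morphism on the abelian variety $A^{d+1}$ that sends $(a_0,\dots,a_d)$ to the Chow form of $Z$ with respect to the $d+1$ embeddings $z\mapsto f(z+a_i)$. Both terms on the right are rational.

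Several ingredients are adapted from known arguments. Measuring heights by Chow forms is classical; see Philippon \cite{Phi}, Bost--Gillet--Soul\'e \cite{BGS} and, for the multiprojective case, \cite{DKS}. Lemma~\ref{Compare} uses the telescoping argument behind Zhang's construction of adelic intersection numbers \cite{Zhang}. The piecewise affine functions in Proposition~\ref{Local} are the tropicalized theta functions of \cite{FRSS, dJS24}, and that proposition is an elementary relative of the equidistribution theorems of Faber \cite{Faber} and Gubler \cite{Gub08}. As in \cite{Yang}, the isomorphism $[2]^*L\cong L^{\otimes4}$ is what reduces matters to such functions. For divisors, a relation between the N\'eron--Tate height and averages of local heights over torsion points is used by de Jong, Looper and Shokrieh \cite{dJLS}.

Section~\ref{H} contains two lemmas on heights of projective varieties. Section~\ref{A} computes averages over torsion points. Section~\ref{PF} combines them to prove \eqref{Formula} and Theorem~\ref{MT}.

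\section{Heights of projective varieties}\label{H}

In this section and the next, $k$ is algebraically closed. Varieties are integral, and they and their morphisms are over $\Kbar$ unless another field is named.

\subsection{Intersection numbers}

Let $X$ be a projective variety of dimension $d$, with morphisms $f_i:X\to\PP^{N_i}$ for $0\le i\le d$. These data are defined over a finite extension $K'=k(S')$ of $K$. Taking the closure of a graph, we find an integral projective model $\mathcal X\to S'$ of $X$ to which all $f_i$ extend. Let $\mathcal L_i$ be the pull-back of $\OO(1)$ to $\mathcal X$ by $f_i$, and set
\[
\langle f_0,\dots,f_d\,|\,X\rangle=\frac{\mathcal L_0\cdots\mathcal L_d\cdot\mathcal X}{[K':K]}.
\]
By the projection formula, this number depends neither on $K'$ nor on $\mathcal X$. It is additive in each argument for the product $f\otimes f'$, defined as $(f,f')$ followed by the Segre embedding. If $L=f^*\OO(1)$ is ample on $X$, we put
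\[
h_f(X)=\frac{\langle f,\dots,f\,|\,X\rangle}{(d+1)\deg_L(X)}.
\]
For a point this is the Weil height. The first lemma transfers estimates from the points of $X$ to $X$ itself.

\begin{lem}\label{Compare}
Let $L$ be ample on $X$, and let $f,f'$ be morphisms from $X$ to projective spaces with $f^*\OO(1)\cong L^{\otimes e}$ and $f'^*\OO(1)\cong L^{\otimes e'}$, where $e,e'\geq1$. Then $h_f(X)/e-h_{f'}(X)/e'$ is a convex combination of finitely many of the numbers $h_f(x)/e-h_{f'}(x)/e'$ with $x\in X(\Kbar)$.
\end{lem}

\begin{proof}
Replacing $f,f',L$ by $f^{\otimes e'},f'^{\otimes e},L^{\otimes ee'}$, we may assume $e=e'=1$. For $K'$ large enough, the two line bundles $\mathcal L,\mathcal L'$ on a common model $\mathcal X$ are isomorphic away from finitely many fibers. We have
\[
\mathcal L^{d+1}-\mathcal L'^{\,d+1}=(\mathcal L-\mathcal L')\cdot\sum_{i=0}^d\mathcal L^i\mathcal L'^{\,d-i}.
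\]
Both bundles are globally generated, and the fibers have dimension $d$. Cutting with general sections therefore represents the sum by an effective $1$-cycle with no component in those finitely many fibers. Its vertical components then have degree zero for $\mathcal L-\mathcal L'$. Its horizontal part is the closure of an effective $0$-cycle $\sum m_jx_j$ of degree $(d+1)\deg_L(X)$ on the generic fiber. Consequently
\[
(d+1)\deg_L(X)\bigl(h_f(X)-h_{f'}(X)\bigr)=\sum_j m_j[K'(x_j):K']\bigl(h_f(x_j)-h_{f'}(x_j)\bigr),
\]
and the weights on the right add up to $(d+1)\deg_L(X)$.
\end{proof}

\subsection{Chow forms}

The second lemma says that these intersection numbers, taken in a family, form a Weil height on the parameter space. This is the usual construction of Chow forms. We include the proof because we need an exact equality.

\begin{lem}\label{Chow}
Let $Y$ be a smooth projective variety, and let $G_0,\dots,G_d:Y\times X\to\PP^N$ be morphisms, with $N\ge1$. There is a morphism $\Phi$ from $Y$ to a projective space such that
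\[
h_\Phi(y)=\langle G_0(y,\cdot),\dots,G_d(y,\cdot)\,|\,X\rangle\qquad\text{for all }y\in Y(\Kbar).
\]
\end{lem}

\begin{proof}
Let $Q$ be the product of $d+1$ copies of the dual of $\PP^N$, and consider
\[
I=\{(y,x,H_0,\dots,H_d): G_i(y,x)\in H_i\text{ for all }i\}\subset Y\times X\times Q.
\]
This is a $(\PP^{N-1})^{d+1}$-bundle over $Y\times X$, so it is flat over $Y$ with fibers $I_y$ of dimension $\dim Q-1$. Its push-forward to the smooth variety $Y\times Q$ is thus an effective divisor $D$ containing no fiber $\{y\}\times Q$. The restriction $D_y$ is the push-forward of $I_y$, since proper push-forward commutes with specialization (\cite[Proposition 10.1(a)]{Fulton}, applied to the map from $I$ onto its image). As $\operatorname{Pic}(Y\times Q)=\operatorname{Pic}(Y)\times\operatorname{Pic}(Q)$, the divisor $D$ is defined by a multihomogeneous form on $Q$ whose coefficients are sections of a line bundle on $Y$. They have no common zero, and we let $\Phi$ be the morphism they define.

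Fix $y$. Choose $K'$, $\mathcal X$ and $\mathcal L_i$ for the morphisms $G_i(y,\cdot)$, with $\Phi(y)$ defined over $K'$. The same incidence conditions define a $(\PP^{N-1})^{d+1}$-bundle $\mathcal I\subset\mathcal X\times_kQ$ over $\mathcal X$. Since $\mathcal I$ is integral and dominates $S'$, its push-forward $\mathcal D$ to $S'\times_kQ$ is the unique divisor with generic fiber $D_y$ and no vertical component. We compute the degree of $\mathcal D$ on a curve $S'\times\{\mathrm{pt}\}$ in two ways.

The coordinates of $\Phi(y)$ extend to sections without common zero of a line bundle of degree $[K':K]h_\Phi(y)$ on $S'$. The form with these coefficients vanishes on no fiber over $S'$, so it defines $\mathcal D$. The degree is therefore $[K':K]h_\Phi(y)$. On the other hand, $\mathcal I$ has class $\prod_{i=0}^d(c_1(\mathcal L_i)+\eta_i)$, where the $\eta_i$ are the hyperplane classes of $Q$. By the projection formula, the degree is $\mathcal I\cdot(\mathcal X\times\{\mathrm{pt}\})=\mathcal L_0\cdots\mathcal L_d\cdot\mathcal X$.
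\end{proof}

\section{Abelian varieties}\label{A}

Let $A$ be an abelian variety of dimension $g$ over $K$. From now on, $n$ runs through the odd positive integers that are invertible in $k$. For a function $\varphi$ on the points of $A$ over an algebraically closed field, write
\[
\Av_n\varphi(x)=\frac1{n^{2g}}\sum_{a\in A[n]}\varphi(x+a).
\]
We determine the limit of these averages when $\varphi$ is a Weil height.

\subsection{Raynaud extensions}\label{Ray}

Fix a closed point $v\in S$, and let $F=F_v$ be the completion of an algebraic closure of $K_v$. Its residue field is $k$. The valuation $\operatorname{ord}_v$ extends to a valuation $v$ on $F$ with value group $\QQ$. We use the following form of the uniformization of $A_F$; see \cite[Section 1 and Proposition 4.4]{BL}, or the summary in \cite[4.1--4.3]{Gub10}.

\begin{enumerate}[(i)]
\item There is an extension $0\to T\to E\stackrel{q}{\to}B\to0$, where $T=\mathbb G_m^r$ and $B$ is an abelian variety with good reduction $\widetilde B$. There is an analytic homomorphism $p:E\to A_F$ which is a local isomorphism and is surjective on $F$-points.
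\item There is a homomorphism $\val:E(F)\to\QQ^r$ which maps $\ker p$ isomorphically onto a lattice $\Gamma$ of rank $r$.
\item Let $L$ be any line bundle on $A_F$. Let $\widetilde U\subset\widetilde B$ be a sufficiently small non-empty affine open subset, and $U\subset B$ the affinoid of points reducing into $\widetilde U$. Then $p^*L$ is trivial on $q^{-1}(U)$, and there is a $T$-equivariant isomorphism $q^{-1}(U)\cong U\times T$ over $U$ under which $\val(b,t)=(v(t_1),\dots,v(t_r))$.
\end{enumerate}

For a non-zero $c\in\OO(U)$, put $v(c)=\min_{b\in U(F)}v(c(b))\in\QQ$, and put $v(0)=+\infty$. After scaling, a non-zero $c$ reduces to a non-zero function on $\widetilde U$, and $v(c(b))=v(c)$ unless $b$ reduces to a zero of that function. An analytic function on $U\times T$ is a Laurent series $\sum_{u\in\mathbb Z^r}c_ut^u$ with $c_u\in\OO(U)$, such that $v(c_u)+u\cdot w\to+\infty$ as $|u|\to\infty$, uniformly for $w$ in any bounded subset of $\mathbb R^r$.

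\subsection{Local averages}

We first note that few points of a torsion coset lie in a given proper closed subset.

\begin{lem}\label{Count}
Let $W\subsetneq\widetilde B$ be a closed subset. The proportion of the points of $y+\widetilde B[n]$ that lie in $W$ is $O(n^{-2})$, uniformly in $y\in\widetilde B(k)$.
\end{lem}

\begin{proof}
We may assume that $W$ is irreducible, of dimension $e<\dim\widetilde B$. Embed $\widetilde B$ by a symmetric very ample line bundle $H$, and choose $e$ hyperplane sections through $ny$ that cut $[n](W)$ in a finite set. Their pull-backs by $[n]$ have class $n^2H$ and cut $W$ in a finite set. This set contains $W\cap(y+\widetilde B[n])$ and has at most $n^{2e}\deg_H(W)$ elements, whereas the coset has $n^{2\dim\widetilde B}$ elements.
\end{proof}

Let $(s_i)$ and $(s'_j)$ be two finite families of non-zero sections of a line bundle $L$ on $A$, each without common zero. For $x\in A(F_v)$, define
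\begin{equation}\label{Phi}
\varphi_v(x)=\min_jv(s'_j(x))-\min_iv(s_i(x)),
\end{equation}
using any basis of the fiber of $L$ at $x$. By the Nullstellensatz, $\varphi_v$ is bounded for every $v$ and is identically zero for all but finitely many $v$; see \cite[Sections 2.2 and 2.3]{BG}.

\begin{prop}\label{Local}
There is a rational number $\rho_v$ such that $\Av_n\varphi_v=\rho_v+O(1/n)$ uniformly on $A(F_v)$.
\end{prop}

\begin{proof}
Let $P\subset\mathbb R^r$ be the half-open parallelepiped spanned by a basis of $\Gamma$; if $r=0$, it is a point of volume $1$. Fix $U$ and a trivialization of $p^*L$ as in (iii). A non-zero section $s$ of $L$ pulls back to a non-zero Laurent series $\sum c_ut^u$ on $U\times T$, which we also call $s$. Put
\[
\tau_s(w)=\min_u\bigl(v(c_u)+u\cdot w\bigr).
\]
The exponents $u$ that attain this minimum for some $w\in P$ form a finite set $J$.

Let $C\subset E(F)$ be a coset of $E[n]$. The map $\val$ takes a single value $w$ on $C$; suppose that $w\in P$. We claim that, apart from a proportion $O(1/n)$, the points of $C$ lie in $U\times T$ and satisfy
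\begin{equation}\label{Generic}
v(s(b,t))=\tau_s(w),
\end{equation}
with an implied constant independent of $C$.

Indeed, there is a closed subset $W\subsetneq\widetilde B$ such that every $b\in B(F)$ reducing outside $W$ lies in $U$ and satisfies $v(c_u(b))=v(c_u)$ for all $u\in J$. The map $q$ followed by reduction sends $C$ onto a coset of $\widetilde B[n]$, and its fibers on $C$ are the orbits of $T[n]=\mu_n^r$. By Lemma~\ref{Count}, we may discard the orbits above $W$. Let $\{(b,t\zeta):\zeta\in\mu_n^r\}$ be one of the others, and choose $\lambda\in F$ with $v(\lambda)=\tau_s(w)$. As a series in $\zeta$,
\[
\lambda^{-1}s(b,t\zeta)=\sum_u\bigl(\lambda^{-1}c_u(b)t^u\bigr)\zeta^u
\]
has integral coefficients, and it reduces to a non-zero Laurent polynomial with exponents in $J$. By the Schwartz--Zippel bound, such a polynomial vanishes at $O(n^{r-1})$ of the $n^r$ points of $\mu_n(k)^r$, with a constant depending only on $J$. For all other $\zeta$ we have \eqref{Generic}, which proves the claim.

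Apply the claim to all $s_i$ and $s'_j$, and put $\tau=\min_j\tau_{s'_j}-\min_i\tau_{s_i}$. Since $\varphi_v$ and $\tau|_P$ are bounded, the mean of $\varphi_v\circ p$ over $C$ is $\tau(w)+O(1/n)$.

Now let $x=p(y)\in A(F)$. As $E(F)$ is divisible, $\val$ maps $p^{-1}(A[n])$ onto $\frac1n\Gamma$, with kernel $E[n]$. Each point of $x+A[n]$ has exactly one lift to $\val^{-1}(P)$. These lifts therefore form $n^r$ cosets of $E[n]$, one above each point of $P\cap(\val(y)+\frac1n\Gamma)$. Hence
\[
\Av_n\varphi_v(x)=\frac1{n^r}\sum_{w\in P\cap(\val(y)+\frac1n\Gamma)}\tau(w)+O(1/n)
=\frac1{\vol(P)}\int_P\tau(w)\,dw+O(1/n).
\]
The last estimate is uniform in $y$, because $\tau$ is Lipschitz on $P$ and the sum has one point in each of the $n^r$ translates of $\frac1nP$ that tile $P$.

On $P$, the function $\tau$ is a difference of minima of finitely many affine functions with rational coefficients. So the closure of $P$ can be cut into simplices with rational vertices, on each of which $\tau$ is affine with rational coefficients. Both $\int_P\tau$ and $\vol(P)$ are thus rational.
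\end{proof}

\subsection{Global averages}

Let $f:A_{\Kbar}\to\PP^N$ be a morphism. If $L=f^*\OO(1)$ is symmetric, ample or not, then Tate's limit $\hat h_L$ is a quadratic form on $A(\Kbar)$, and $h_f-\hat h_L$ is bounded. In particular, $\hat h_L$ is invariant under translation by torsion points.

\begin{prop}\label{Global}
If $L=f^*\OO(1)$ is symmetric, there is a rational number $m(f)$ such that
\[
\Av_nh_f=\hat h_L+m(f)+O(1/n)\qquad\text{uniformly on }A(\Kbar).
\]
\end{prop}

\begin{proof}
Replacing $K$ by a finite extension multiplies all heights by its degree. So we may assume that $f$ and an isomorphism $[2]^*L\cong L^{\otimes4}$ are defined over $K$. Let $\theta_i$ be the non-zero coordinates of $f$, viewed as sections of $L$. Form the functions \eqref{Phi} from the two families $s_i=\theta_i^{\otimes4}$ and $s'_i=[2]^*\theta_i$ of sections of $L^{\otimes 4}$. For $x\in A(K')$, with $K'/K$ finite, the expression of the height as a sum over places gives
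\[
\delta(x):=4h_f(x)-h_f(2x)=\sum_v\frac1{\#\Sigma_v}\sum_{\sigma\in\Sigma_v}\varphi_v(\sigma x),
\]
where $\Sigma_v$ is the set of $K$-embeddings $K'\to F_v$. Only a fixed finite set of places contributes. Take $K'$ large enough that $A[n]\subset A(K')$. Each $\sigma$ maps $x+A[n]$ bijectively to $\sigma x+A[n]$, so Proposition~\ref{Local} gives $\Av_n\delta=\rho+O(1/n)$ uniformly, with $\rho=\sum_v\rho_v\in\QQ$.

Now average the telescoping series $h_f(x)-\hat h_L(x)=\sum_{j\ge0}4^{-j-1}\delta(2^jx)$ over $x+A[n]$. Since $n$ is odd, multiplication by $2$ permutes $A[n]$, and we get
\[
\Av_nh_f(x)-\hat h_L(x)=\sum_{j\ge0}4^{-j-1}(\Av_n\delta)(2^jx)=\frac\rho3+O(1/n).\qedhere
\]
\end{proof}

\begin{cor}\label{Mean}
For every morphism $\Phi$ from $A_{\Kbar}$ to a projective space, the limit $m(\Phi)=\lim_n\Av_nh_\Phi(0)$ exists and is rational.
\end{cor}

\begin{proof}
The line bundle of $f=\Phi\otimes(\Phi\circ[-1])$ is symmetric, and $\Av_nh_f(0)=2\Av_nh_\Phi(0)$. Apply Proposition~\ref{Global} at the point $0$.
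\end{proof}

\section{Proof of the main theorem}\label{PF}

We return to the setting of the introduction: $k$ is arbitrary, and $L$ is a symmetric ample line bundle on an abelian variety $A$ of dimension $g$ over $K$.

\begin{thm}[Theorem \ref{MT}]
Every closed subvariety $Z\subset A$ satisfies $\hat h_L(Z)\in\QQ$.
\end{thm}

\begin{proof}
Choose a finite extension $K'$ of $K\overline k$ over which the cycle of $Z$ becomes $\sum m_iZ_i$, with all $Z_i$ geometrically integral. Pulling the model in \eqref{Def} back to the normal projective curve over $\overline k$ with function field $K'$, we obtain
\[
[K':K\overline k]\deg_L(Z)\,\hat h_L(Z)=\sum_im_i\deg_L(Z_i)\,\hat h_L(Z_i),
\]
where the heights on the right are relative to $K'$. We may therefore assume that $k$ is algebraically closed and that $Z$ is geometrically integral, of dimension $d$. Replacing $L$ by a power, we may also assume that $L=f^*\OO(1)$ for an embedding $f:A\to\PP^N$, with $N\geq 1$. For the model defined by $f$, the projection formula turns \eqref{Def} into
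\[
\hat h_L(Z)=\lim_{j\to\infty}4^{-j}h_{f\circ[2^j]}(Z).
\]

For $a\in A(\Kbar)$, put $f_a(x)=f(x+a)$, and let $f^{(n)}=\bigotimes_{a\in A[n]}f_a$. Pairing $a$ with $-a$ and using the theorem of the square, we see that the line bundle of $f^{(n)}$ is $L^{\otimes n^{2g}}$. The line bundle of $f\circ[2^j]$ is $L^{\otimes4^j}$. On points we have $n^{-2g}h_{f^{(n)}}=\Av_nh_f$ and $4^{-j}h_{f\circ[2^j]}=\hat h_L+O(4^{-j})$. Proposition~\ref{Global} thus gives
\[
n^{-2g}h_{f^{(n)}}(x)-4^{-j}h_{f\circ[2^j]}(x)=m(f)+O(1/n)+O(4^{-j}),
\]
with constants independent of $x$, $n$ and $j$. By Lemma~\ref{Compare}, the same estimate holds with $Z$ in place of $x$. Letting $j\to\infty$, we find
\begin{equation}\label{First}
n^{-2g}h_{f^{(n)}}(Z)=\hat h_L(Z)+m(f)+O(1/n).
\end{equation}

Next apply Lemma~\ref{Chow} with $X=Z$, $Y=A^{d+1}$ and $G_i(a_0,\dots,a_d,z)=f(z+a_i)$. It provides a morphism $\Phi_Z$ on $A^{d+1}$ with $h_{\Phi_Z}(a_0,\dots,a_d)=\langle f_{a_0},\dots,f_{a_d}\,|\,Z\rangle$. By additivity in each argument,
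\begin{equation}\label{Second}
n^{-2g}h_{f^{(n)}}(Z)
=\frac{\sum_{a_0,\dots,a_d\in A[n]}\langle f_{a_0},\dots,f_{a_d}\,|\,Z\rangle}{n^{2g(d+1)}\,(d+1)\deg_L(Z)}
=\frac{\Av_nh_{\Phi_Z}(0)}{(d+1)\deg_L(Z)},
\end{equation}
where the last average is taken on $A^{d+1}$. Comparing \eqref{First} with \eqref{Second} and letting $n\to\infty$, we obtain
\[
\hat h_L(Z)=\frac{m(\Phi_Z)}{(d+1)\deg_L(Z)}-m(f).
\]
This number is rational by Corollary~\ref{Mean}, applied to $A^{d+1}$ and to $A$.
\end{proof}

\end{document}
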